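\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{d-1}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tw}{\tilde\omega}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Optimal decay of non-radiative solutions to the wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study weakly non-radiative waves with no symmetry assumption. For free waves in any dimension $d\geq 3$ we find the optimal exterior decay rate of every Strichartz norm at the energy scaling. For a wide range of energy-critical equations in dimensions $3,4,5$ we then prove that the $L^2$ tails of the radiation fields of the initial data are $O(r^{-2/(d-2)})$, and that this rate is optimal. For the quintic equation in dimension $3$ the optimal rate is $r^{-5/2}$. In every dimension $d\geq 6$, power decay fails in this class of equations.
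\end{abstract}

\section{Introduction}

\subsection{Background and main topics}

\paragraph{Channel of energy} The channel of energy method of Duyckaerts-Kenig-Merle \cite{tkm1,se} studies a wave through the energy that it keeps in the exterior region
\[
 \Omega(R)=\{(x,t)\in\R^d\times\R: |x|>R+|t|\}
\]
as $t\to\pm\infty$. The solutions that it cannot detect are the \emph{$R$-weakly non-radiative} ones, defined by
\[
 \lim_{t\to\pm\infty}\int_{|x|>R+|t|}|\nabla_{t,x}u(x,t)|^2dx=0 .
\]
Given a solution $u$ of a linear or non-linear equation, let $u_L$ be the free wave with the same data $(u_0,u_1)\in\dot H^1\times L^2$ at $t=0$. We measure how far $u_L$ is from being non-radiative by
\[
 S(r)=S_u(r)=\left(\sum_\pm\lim_{t\to\pm\infty}\int_{|x|>r+|t|}|\nabla_{t,x}u_L(x,t)|^2dx\right)^{1/2}.
\]

\paragraph{Non-radiative solutions} The radial case is well understood. See Kenig-Lawrie-Liu-Schlag \cite{channel} and Li-Shen-Wei \cite{LSWei} for free waves, and Duyckaerts-Kenig-Merle \cite{oddtool}, Collot-Duyckaerts-Kenig-Merle \cite{CDKM} and Li-Shen-Wang \cite{LSW5} for non-linear equations. Even dimensions are harder, because a resonance destroys the exterior energy estimate \cite{CKS,CDKM}.

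Without symmetry, the weakly non-radiative free waves were characterized by C\^ote-Laurent \cite{CL} and Li-Shen-Wang-Wei \cite{LSWW}. C\^ote-Laurent \cite{CL2} proved that the small non-linear ones form a manifold if $d=3,5$. As for decay, Li-Shen-Wang \cite{LSW3} proved in dimension $3$ that the $L^\infty L^6(\Omega(r))$ norm of an $R$-weakly non-radiative free wave decays at the optimal rate $(R/r)^{1/3}$. They deduced the rate $(R/r)^\kappa$, $\kappa<2/q$, for the other Strichartz norms $L^pL^q$. Shen \cite{Shen} extended the underlying estimate of the adjoint Radon transform to higher dimensions, and applied it to Strichartz norms in dimension $5$. The strongest non-radial decay result that we know for non-linear equations is the following.

\begin{proposition}[Li-Shen-Wang-Wei \cite{LSWW}]\label{old}
Let $u$ be a weakly non-radiative solution of $\partial_t^2u-\Delta u=F(x,t,u)$ in $\R^3$, where $|F|\lesssim|u|^5$ and $F$ satisfies the matching Lipschitz condition. For every $\beta<1$ and all large $r$,
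\[
 S(r)\lesssim r^{-\beta},\qquad \int_{|x|>r}|\partial_ru_0|^2dx\lesssim r^{-1},\qquad \|u\|_{L^\infty L^6(\Omega(r))}\lesssim r^{-1/3}.
\]
\end{proposition}

\paragraph{Goals of this work} We determine the optimal decay of $S(r)$ for non-linear terms with $|F|\lesssim|u|^{(d+2)/(d-2)}$, and the dimensions in which power decay holds. There are three results.
\begin{itemize}
\item Theorem \ref{linear}: for free waves and all $d\geq3$, the $L^pL^q(\Omega(r))$ norm decays at the optimal rate $(R/r)^{1/2-1/\min\{p,q\}}$. A decay estimate in all dimensions was expected in \cite{LSWW}. For $L^5L^{10}$ in dimension $3$ the exponent rises from $1/5-\varepsilon$ to $3/10$.
\item Theorem \ref{main}: for $d=3,4,5$ we have $S(r)\lesssim r^{-2/(d-2)}$, and the other two estimates of Proposition \ref{old} extend as well. In dimension $3$ this replaces $r^{-1+\varepsilon}$ by $r^{-2}$, and by $r^{-5/2}$ if $F=\pm u^5$.
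\item Theorem \ref{examples}: the rate $r^{-2/(d-2)}$ is optimal, and for every $d\geq6$ the function $S(r)$ need not decay like any power.
\end{itemize}
The examples for $d\geq6$ have coefficients depending on $(x,t)$. We do not settle the non-radial pure power equations in those dimensions.

The main idea is that a non-radiative wave varies slowly along space-time rays through the origin. We therefore estimate it on the cones $t=z|x|$, which are ruled by these rays, where it behaves like a wave in dimension $d-1$. Lorentz rescaling of angular caps, familiar from restriction theory for the cone \cite{Wolff}, carries the estimate up to the light cone. The outline of the non-linear argument, a recursion followed by a dyadic summation, is taken from \cite{LSWW}.

\section{The decay of non-radiative free waves}

We call $(p,q)$ a \emph{Strichartz pair} if $2\leq p\leq\infty$, $q<\infty$ and $1/p+d/q=(d-2)/2$. For a free wave we write $\|u\|_E=\|(u_0,u_1)\|_{\dot H^1\times L^2}$ and $\|u\|_0=\|(u_0,u_1)\|_{L^2\times\dot H^{-1}}$. The Strichartz estimates \cite{GV,KT} state that $\|u\|_{L^p_tL^q_x}\lesssim\|u_L\|_E+\|\Box u\|_{L^1L^2}$ for these pairs, where $\Box=\partial_t^2-\Delta$. Throughout,
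\[
 \alpha=\frac{d+2}{d-2},\qquad \kappa_q=\frac12-\frac1q,\qquad \Gamma=x\cdot\nabla+t\partial_t .
\]

\begin{theorem}\label{linear}
Let $d\geq3$ and let $(p,q)$ be a Strichartz pair. Every $R$-weakly non-radiative free wave satisfies
\[
 \|u\|_{L^pL^q(\Omega(r))}\lesssim_{d,p}(R/r)^{\frac12-\frac1{\min\{p,q\}}}\|u\|_E,\qquad r\geq R>0 .
\]
For every $r\geq R$ the reverse inequality holds for some non-zero such wave.
\end{theorem}

\subsection{Profiles}

We view functions of $(s,\omega)\in\R\times\Sp$ as functions of $s$ with values in $L^2(\Sp)$, and denote the norm of that space by $|\cdot|$. Fourier transforms, Sobolev norms and Besov norms of such functions refer to $s$. We fix an even $\chi\in C_c^\infty(-2,2)$ with $\chi=1$ on $[-1,1]$, and put $\chi_k(s)=\chi(2^{-k}s)$ and $\eta_k=\chi_{k+1}-\chi_k$.

Let $X=(x,t)$ and $\tw=(\omega,1)$. In polar coordinates in frequency, a free wave $u=e^{it|D|}f_++e^{-it|D|}f_-$ becomes
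\begin{equation}\label{plane}
 u(X)=\int_{\Sp}h(X\cdot\tw,\omega)\,d\omega,\qquad \hat h(\nu,\omega)=(2\pi)^{1-d}|\nu|^{d-1}\hat f_{\sgn\nu}(\nu\omega).
\end{equation}
Let $a=0$ for odd $d$ and $a=1/2$ for even $d$, so that $n=(d-3)/2+a$ is an integer. We define two \emph{profiles} $W,V$ by
\[
 h=\partial_s^nW,\qquad V=W\ \ (d\text{ odd}),\qquad V=\mathcal HW\ \ (d\text{ even}),
\]
where $\mathcal H$ is the Hilbert transform. For even $d$ they are defined modulo constants. By Plancherel's theorem, $\|u\|_E=c_d\|W\|_{\dot H^a}=c_d\|V\|_{\dot H^a}$ and $\|u\|_0=c_d\|W\|_{\dot H^{a-1}}$.

The radiation fields $G_\pm\in L^2(\R\times\Sp)$ of $u$ (see \cite{Fried,dkm3}) satisfy
\[
 \lim_{t\to\pm\infty}\int_{|x|>r+|t|}|\nabla_{t,x}u|^2dx=2\int_r^\infty|G_\pm(s)|^2ds .
\]
By \cite[Theorem 1.1]{CL}, see also \cite{LSWei}, the Fourier transforms of $G_-(s,\omega)$ and $G_+(-s,-\omega)$ are $(2\pi)^{(d-1)/2}i\nu(\pm i\nu)^{-(d-1)/2}\hat h$, with the upper sign for $G_-$. Up to non-zero constants these equal $(-i\nu)^a\hat V$ and $(i\nu)^a\hat V$ respectively. For an interval $I$ let
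\[
 [V]_I^2=\int_I|V|^2ds\ \ (d\text{ odd}),\qquad [V]_I^2=\iint_{I\times I}\frac{|V(s)-V(s')|^2}{|s-s'|^2}\,ds\,ds'\ \ (d\text{ even}),
\]
so that $[V]_\R\simeq\|u\|_E$.

\begin{lemma}\label{profile}
If $V=0$ for $s>r$, then $G_-=0$ for $s>r$. If $V=0$ for $s<-r$, then $G_+=0$ for $s>r$. Moreover
\begin{equation}\label{tails}
 [V]_{(r,\infty)}+[V]_{(-\infty,-r)}\lesssim S(r).
\end{equation}
In particular $u$ is $R$-weakly non-radiative if and only if $V$ can be taken with support in $[-R,R]$.
\end{lemma}
\begin{proof}
This is immediate for odd $d$. For even $d$ we have
\[
 G_-(s)=c\int_s^\infty\frac{V(s)-V(y)}{(y-s)^{3/2}}dy,\qquad V(s)-V(s')=c'\int\left[(y-s)_+^{-1/2}-(y-s')_+^{-1/2}\right]G_-(y)\,dy ,
\]
the first in the sense of distributions. The first formula gives the support property. The second shows that $\one_{s\leq r}G_-$ contributes only a constant to $V$ on $(r,\infty)$. Hence $[V]_{(r,\infty)}\lesssim\|\one_{s>r}G_-\|_{L^2}$. The case of $G_+$ is symmetric. If $S(R)=0$, then $V$ is constant on each of the two half-lines, and the two constants agree because $[V]_\R<\infty$.
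\end{proof}

We call $u$ \emph{$R$-localized} if $W$ is supported in $[-R,R]$. For $R=1$, Poincar\'e's inequality then gives $\|W\|_{H^a}\simeq\|u\|_E$. In odd dimensions, localized and weakly non-radiative waves coincide.

Let $d$ be even and let $u$ be $1$-weakly non-radiative. Then $W=-\mathcal HV$ satisfies $\|W\|_{H^{1/2}}\lesssim\|u\|_E$, and $|\partial_s^jW(s)|\lesssim|s|^{-1-j}\|u\|_E$ for $|s|\geq2$. The splitting $W=\chi_1W+\sum_{k\geq1}\eta_kW$ thus writes $u$ as a sum of $2^{k+2}$-localized waves of energy norm $O(2^{-k}\|u\|_E)$. Summing this series, we obtain in all dimensions:

\begin{lemma}\label{reduction}
Let $0\leq\kappa<1$ and $r>0$. Suppose that a seminorm is $O(\|u\|_E)$ on all free waves, and is $O((R/r)^\kappa\|u\|_E)$ on $R$-localized waves for all $R\leq r$. Then the latter bound also holds on $R$-weakly non-radiative free waves.
\end{lemma}

We also record that $\{\omega:|X\cdot\tw|\leq\ell\}$ has measure $O(\ell/|X|)$ for $d\geq3$. Thus
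\begin{equation}\label{band}
 \int_{\Sp}(1+|X\cdot\tw|/\ell)^{-2}d\omega\lesssim\min\{1,\ell/|X|\}.
\end{equation}

\subsection{Estimates away from the light cone}

On $D(\rho)=\{\rho/2\leq|x|\leq4\rho,\ |t|\leq|x|/2\}$ we use the norms
\[
 \|u\|_{Z^{p,q}(\rho)}=\rho^{1/p}\,\|u(x,z|x|)\|_{L^p_z(|z|\leq1/2)\,L^q_x(\rho/2\leq|x|\leq4\rho)} .
\]
They obey H\"older's inequality, and $Z^{q,q}(\rho)$ is equivalent to $L^q(D(\rho))$. The energy identity for a free wave $\varphi$ on the cone $t=z|x|$ reads $\int(|\nabla_{t,x}\varphi|^2+2z\varphi_t\varphi_r)dx=\|\varphi\|_E^2$. Writing a free wave $\psi$ as $\partial_t\varphi$, with $\|\varphi\|_E=\|\psi\|_0$, we get
\begin{equation}\label{flux}
 \|\psi\|_{Z^{\infty,2}(\rho)}\lesssim\|\psi\|_0 .
\end{equation}
We call $(p,q)\in(2,\infty)^2$ \emph{tangential} if $2/p\leq(d-2)\kappa_q$. This is the wave admissibility condition in dimension $d-1$. We put
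\[
 \sigma=d\kappa_q-1/p,\qquad\gamma=\sigma+a-1 .
\]

\begin{lemma}\label{rays}
Let $(p,q)$ be tangential, and let $u$ be a free wave with frequencies $|\xi|\in[\lambda/2,2\lambda]$. Then
\[
 \|u\|_{Z^{p,q}(\rho)}\lesssim\lambda^\sigma\|u\|_0^{1-\kappa_q}\min\left\{\|u\|_0,\ \frac{\|u\|_0+\|\Gamma u\|_0}{\lambda\rho}\right\}^{\kappa_q}.
\]
\end{lemma}
\begin{proof}
By scaling let $\rho=1$. For $\lambda\leq1$ the bound $|u|\lesssim\lambda^{d/2}\|u\|_0$ suffices, so let $\lambda\geq1$. Write the points of $D(1)$ as $X=r(\theta,z)$ with $\theta\in\Sp$. We claim that
\begin{equation}\label{mixed}
 \|u\|_{L^p_zL^q_\theta L^2_r}\lesssim\lambda^{(d-1)\kappa_q-1/p}\|u\|_0 .
\end{equation}
Let $T(z)f$ be the restriction of $e^{\pm it|D|}\beta(|D|/\lambda)f$ to $D(1)\cap\{t=z|x|\}$, where $\beta\in C_c^\infty(0,\infty)$ equals $1$ on $[1/2,2]$. By \eqref{flux}, $T(z)$ is bounded on $L^2$. The kernel of $T(z)T(z')^*$ is $K(X-Y)$ with $Y=r'(\theta',z')$, and stationary phase gives the standard bound
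\[
 |K(X)|\lesssim\lambda^d(1+\lambda|X|)^{-(d-1)/2}\big(1+\lambda\big||x|-|t|\big|\big)^{-1}.
\]
Since $t/|x|$ is Lipschitz on $D(1)$, we have $|X-Y|\gtrsim|z-z'|$. The function $Q=|r\theta-r'\theta'|^2-(rz-r'z')^2$ is a quadratic polynomial in $r'$ with leading coefficient at least $3/4$. Hence $|\{r':|Q|\leq\varepsilon\}|\lesssim\varepsilon^{1/2}$. Splitting dyadically according to $1+\lambda|X-Y|\simeq M$, we obtain
\[
 \int|K|\,dr'\lesssim\sum_{M\gtrsim1+\lambda|z-z'|}\frac{\lambda^d}{M^{(d-1)/2}}\int\frac{dr'}{1+\lambda^2|Q|/M}\lesssim\lambda^{d-1}(1+\lambda|z-z'|)^{-(d-2)/2}.
\]
The same holds for $\int|K|dr$. By Schur's test this bounds $T(z)T(z')^*$ from $L^1_\theta L^2_r$ to $L^\infty_\theta L^2_r$. By interpolation its norm from $L^{q'}_\theta L^2_r$ to $L^q_\theta L^2_r$ is $O(\lambda^{2(d-1)\kappa_q}(\lambda|z-z'|)^{-2/p})$. The Hardy-Littlewood-Sobolev inequality now gives \eqref{mixed}.

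On each ray we apply
\[
 \|f\|_{L^q}\lesssim\|f\|_{L^2}^{1-\kappa_q}(\|f\|_{L^2}+\|f'\|_{L^2})^{\kappa_q}
\]
to $f(r)=u(r\theta,rz)$, $1/2\leq r\leq4$. Here $|f'|\simeq|\Gamma u|\lesssim|\nabla_{t,x}u|$. We conclude by H\"older's inequality and by \eqref{mixed} for the free waves $u$, $\Gamma u$ and $\nabla_{t,x}u$.
\end{proof}

We sum over frequencies by real interpolation \cite{BL,Triebel}. Let $1/p,1/q,\gamma$ be the convex combinations, with parameter $\vartheta\in(0,1)$, of $1/p_i,1/q_i,\gamma_i$. If $\gamma_0\neq\gamma_1$, $q_0\neq q_1$, $p_0,p_1<\infty$ and $2\leq p\leq q$, then
\begin{equation}\label{interp}
 (B^{\gamma_0}_{2,1},B^{\gamma_1}_{2,1})_{\vartheta,p}=B^\gamma_{2,p}\supset H^\gamma,\qquad (L^{p_0}L^{q_0},L^{p_1}L^{q_1})_{\vartheta,p}=L^pL^{q,p}\subset L^pL^q .
\end{equation}
The same is true for homogeneous spaces. Every tangential pair is the midpoint, in the variables $(1/p,1/q)$, of two nearby tangential pairs with the same value of $2/p+(d-2)/q$. These two pairs have different values of $\sigma$. Thus Lemma \ref{rays} gives in particular, for all free waves $\varphi$,
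\begin{equation}\label{Z510}
 \|\varphi\|_{Z^{5,10}(\rho)}\lesssim\|\varphi\|_E\qquad(d=3).
\end{equation}

\begin{proposition}\label{local}
Let $u$ be $1$-localized, let $\rho\geq1$ and let $(p,q)$ be tangential.
\begin{itemize}
\item[(i)] If $p\leq q$ and $\gamma>-1/q$, then $\|u\|_{Z^{p,q}(\rho)}\lesssim\rho^{-\kappa_q}\|W\|_{H^\gamma}$.
\item[(ii)] If $-1/2<\gamma<-1/q$, then $\|u\|_{Z^{p,q}(\rho)}\lesssim\rho^{-\gamma-1/2}\|W\|_{L^2}$.
\item[(iii)] $\sup_t\|u(t)\|_{L^{2d/(d-2)}(|x|>\rho)}\lesssim\rho^{-1/d}\|u\|_E$.
\end{itemize}
\end{proposition}
\begin{proof}
We allow $\supp W\subset[-2,2]$. Let $u_\lambda$, $\lambda\in2^{\mathbb Z}$, be the Littlewood-Paley pieces of $u$, and put
\[
 b_\lambda=\big\||\hat W|+|\partial_\nu\hat W|\big\|_{L^2(\lambda/2\leq|\nu|\leq2\lambda)} .
\]
The compact support of $W$ gives $\sum_{\lambda\geq1}\lambda^\gamma b_\lambda\lesssim\|W\|_{B^\gamma_{2,1}}$, and $b_\lambda\lesssim\lambda^{1/2}\|W\|_{B^\gamma_{2,1}}$ for $\lambda\leq1$. By \eqref{plane}, $\Gamma$ acts on $W$ as $s\partial_s-n$. Therefore
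\begin{equation}\label{Gamma}
 \|u_\lambda\|_0\lesssim\lambda^{a-1}b_\lambda,\qquad\|\Gamma u_\lambda\|_0\lesssim\lambda^{a-1}(1+\lambda)b_\lambda ,
\end{equation}
and Lemma \ref{rays} yields
\begin{equation}\label{piece}
 \|u_\lambda\|_{Z^{p,q}(\rho)}\lesssim\lambda^\gamma b_\lambda\min\{1,(1+\lambda^{-1})/\rho\}^{\kappa_q}.
\end{equation}
Summation proves (ii), and also (i) with $B^\gamma_{2,1}$ in place of $H^\gamma$ and without the condition $p\leq q$. We then obtain (i) by applying \eqref{interp} to the operator that sends $W$ to the wave with profile $\chi W$.

For (iii) let $\ell=1+\lambda^{-1}$. We have
\[
 \sup_s(1+|s|/\ell)|h_\lambda(s,\omega)|\lesssim\|\hat h_\lambda(\cdot,\omega)\|_{L^1}+\ell^{-1}\|\partial_\nu\hat h_\lambda(\cdot,\omega)\|_{L^1},
\]
and the $L^2_\omega$ norm of the right side is $O(\lambda^{n+1/2}b_\lambda)$. By Cauchy-Schwarz and \eqref{band},
\[
 |u_\lambda(X)|\lesssim\lambda^{d/2+a-1}b_\lambda\min\{1,\ell/|X|\}^{1/2}.
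\]
Together with the $L^2$ bound in \eqref{Gamma}, this bounds $\|u_\lambda(t)\|_{L^q(|x|>\rho)}$ by the right side of \eqref{piece} with $p=\infty$. We sum as before for two exponents $q_0,q_1$ on either side of $q=2d/(d-2)$, and use $(L^{q_0},L^{q_1})_{1/2,2}\subset L^q$ at fixed $t$. At this $q$ we have $\gamma=a$ and $\kappa_q=1/d$.
\end{proof}

\subsection{Estimates in the whole exterior region}

\begin{proposition}\label{global}
Let $u$ be $1$-localized, let $r\geq1$, and let $\varphi,\psi$ be arbitrary free waves.
\begin{itemize}
\item[(i)] If $\frac{2d}{d-2}<q\leq\frac{2(d+1)}{d-2}$, then $\|u\|_{L^q(\Omega(r))}\lesssim r^{-\kappa_q}\|W\|_{H^\gamma}$, where $\gamma$ corresponds to the pair $(q,q)$.
\item[(ii)] If $d\leq5$, then $\iint_{\Omega(r)}|u|^\alpha|\psi|\lesssim r^{-2/(d-2)}\|u\|_E^\alpha\|\psi\|_0$.
\item[(iii)] If $d=3$, then
\[
 \iint_{\Omega(r)}|u|^4|\varphi\psi|\lesssim r^{-8/5}\|u\|_E^4\|\varphi\|_E\|\psi\|_0,\qquad \iint_{\Omega(r)}|u|^5|\varphi|\lesssim r^{-3/2}\|u\|_E^5\|\varphi\|_E .
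\]
\end{itemize}
\end{proposition}
\begin{proof}
By density we may take $W$ smooth. Fix a small $\varepsilon>0$. For each $\tau\in\varepsilon\mathbb Z$ choose a maximal $\varepsilon e^{-|\tau|}$-separated set of points $\theta\in\Sp$. Let $L=L_{\tau,\theta}$ be $e^{|\tau|}$ times the Lorentz boost that sends $(\theta,0)$ to $(\theta\cosh\tau,\sinh\tau)$.

A point of $\Omega(r)$ has the form $X=\varrho(\theta'\cosh\tau',\sinh\tau')$ with $\varrho e^{-|\tau'|}>r$. Round $\tau'$ towards zero to $\tau\in\varepsilon\mathbb Z$, and pick $\theta$ with $|\theta-\theta'|\leq\varepsilon e^{-|\tau|}$. This divides $\Omega(r)$ into sets $Q_{\tau,\theta}$. The addition formulas give $L^{-1}X=\varrho e^{-|\tau|}((\theta,0)+O(\varepsilon))$, so
\[
 L^{-1}Q_{\tau,\theta}\subset\bigcup_{m\geq0}D(2^mr).
\]
If $X\in Q_{\tau,\theta}$ and $|X\cdot\tw|\leq1$, then $|\theta'\cdot\omega\cosh\tau'+\sinh\tau'|\leq e^{-|\tau'|}$. This forces $\omega$ into the cap
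\[
 C=C_{\tau,\theta}=\{\omega:|\omega+\theta\sgn\tau|\leq4e^{-|\tau|}\}.
\]
So on $Q_{\tau,\theta}$ the wave $u$ agrees with the wave $u^C$ with profile $\one_CW$. For fixed $\tau$ the caps have bounded overlap.

We have $(LX)\cdot\tw=J(\omega)\,X\cdot\tw'$, where $\omega\mapsto\omega'$ is a conformal map of the sphere and
\[
 J=e^{|\tau|}(\cosh\tau+\theta\cdot\omega\sinh\tau),\qquad d\omega'=(e^{|\tau|}/J)^{d-1}d\omega .
\]
Here $1\leq J\leq e^{2|\tau|}$ everywhere, and $J\simeq1$ on $C$. Composition with $L$ changes a profile $W$ into
\[
 W'(s,\omega')=(Je^{-|\tau|})^{d-1}J^{-n}W(Js,\omega).
\]
Consequently $u^C\circ L$ is $1$-localized, and its profile has $H^\gamma$ norm $O(e^{-(d-1)|\tau|/2}\|\one_CW\|_{H^\gamma})$. For general waves the same formula multiplies the densities in $\omega$ of $\|\cdot\|_0^2$ and $\|\cdot\|_E^2$ by $e^{-(d-1)|\tau|}J^{-1}$ and $e^{-(d-1)|\tau|}J$ respectively. Thus
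\[
 \|\psi\circ L\|_0\leq e^{-(d-1)|\tau|/2}\|\psi\|_0,\qquad\|\varphi\circ L\|_E\leq e^{-(d-3)|\tau|/2}\|\varphi\|_E .
\]

In the integral over $Q_{\tau,\theta}$ we change variables by $L$, whose Jacobian is $e^{(d+1)|\tau|}$. On each $D(2^mr)$ we apply H\"older's inequality, with \eqref{flux} for $\psi\circ L$, \eqref{Z510} for $\varphi\circ L$, and Proposition \ref{local} for $u^C\circ L$. The pairs used for $u^C\circ L$ and the resulting factors are as follows.
\[
\begin{array}{c|c|c|c}
\text{integrand}&\text{tangential pair}&\text{value of }\gamma&\text{factor}\\ \hline
|u|^q&(q,q)&>-1/q&e^{(d+1-q(d-1)/2)|\tau|}(2^mr)^{-q\kappa_q}\\
|u|^\alpha|\psi|&(\alpha,2\alpha)&a&e^{-2|\tau|/(d-2)}(2^mr)^{-2/(d-2)}\\
|u|^4|\varphi\psi|&(5,10)&0&e^{-|\tau|}(2^mr)^{-8/5}\\
|u|^5|\varphi|&(25/4,50/9)&-1/5&e^{-|\tau|}(2^mr)^{-3/2}
\end{array}
\]
The last row uses Proposition \ref{local}(ii), and the others use Proposition \ref{local}(i). In each row the norm of $\one_CW$ appears to a power at least $2$, so we may sum over $\theta$. The sums over $\tau$ and $m$ are convergent geometric series.
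\end{proof}

\subsection{Proof of Theorem \ref{linear}}

\paragraph{Step one} By Lemma \ref{reduction} and scaling we may assume that $u$ is $1$-localized. Propositions \ref{local}(iii) and \ref{global}(i) give the cases $p=\infty$ and $p=q=2(d+1)/(d-2)$. H\"older's inequality between them gives all pairs with $p\geq q$. If $d\geq4$, H\"older's inequality between the case $p=q$ and the Strichartz estimate with $p=2$ gives all pairs with $p<q$.

\paragraph{Step two} Let $d=3$ and $p<q$, so that $q>8$. Consider
\[
 TW(X)=\int\chi(X\cdot\tw)W(X\cdot\tw,\omega)\,d\omega,\qquad X\in\Omega(r).
\]
For $\lambda\geq1$ let $T_\lambda=T\chi(D_s/\lambda)$. For some Schwartz function $k$, the kernel of $T_\lambda T_\lambda^*$ is
\[
 \lambda\int k(\lambda(X-X')\cdot\tw)\chi(X\cdot\tw)\chi(X'\cdot\tw)\,d\omega=O\big(\min\{\lambda/r,|t-t'|^{-1}\}\big),
\]
by \eqref{band}. For $2<p_1<\infty$, Young's inequality gives $\|T_\lambda\|_{L^2\to L^{p_1}L^\infty}\lesssim(\lambda/r)^{\kappa_{p_1}}$. So $T:B^{\kappa_{p_1}}_{2,1}\to L^{p_1}L^\infty$ has norm $O(r^{-\kappa_{p_1}})$. By Proposition \ref{global}(i) and scaling, $T:H^{-1/14}\to L^7L^7$ has norm $O(r^{-\kappa_7})$ for $r\geq2$. We apply \eqref{interp} with $\vartheta=1-7/q$ and $1/p_1=(1/2-4/q)/\vartheta$. It shows that $T:L^2\to L^pL^q$ has norm $O(r^{-\kappa_p})$, as required.

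\paragraph{Step three} For optimality we tilt in space-time the example of \cite{LSW3}. Choose $V_0\in C_c^\infty(-1/4,1/4)$ so that the corresponding function $h_0$, which is $\partial_s^nV_0$ or $-\partial_s^n\mathcal HV_0$, satisfies $h_0(0)=2$. Note that $|h_0(s)|\lesssim(1+|s|)^{-d/2}$. Fix $\delta\in(0,1/4)$ such that $h_0\geq1$ on $[-3\delta,3\delta]$. For $r\geq1$, $\theta\in\Sp$ and $z\in\{0,1/2\}$ put
\[
 B=\left\{\omega:\frac{\delta}{2r}\leq\theta\cdot\omega+z\leq\frac\delta r\right\},\qquad\mathcal T=\{\ell(\theta,z)+Y:0\leq\ell\leq r,\ |Y|\leq\delta\}.
\]
Let $U_0$ be the wave with $V=cV_0(s)\one_B(\omega)$, where $c\simeq r^{1/2}$ is chosen so that $\|U_0\|_E=1$. It is $1$-weakly non-radiative. Since $|X\cdot\tw|\leq3\delta$ on $\mathcal T\times B$, we have
\begin{equation}\label{tube}
 U_0\gtrsim r^{-1/2}\quad\text{on }\mathcal T .
\end{equation}
For $r\geq8$ the half $\ell\geq r/2$ of the tube lies in $\Omega(r/8)$. The $L^pL^q$ norm of $U_0$ on it is $\gtrsim r^{-\kappa_q}$ if $z=0$, and $\gtrsim r^{-\kappa_p}$ if $z=1/2$. \qed

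\section{Non-linear Non-radiative Solutions}

\paragraph{Assumptions} We consider
\begin{equation}\label{NLW}
 \partial_t^2u-\Delta u=F(x,t,u),\qquad|F(x,t,u)|\leq C|u|^\alpha,\qquad(x,t)\in\R^d\times\R,
\end{equation}
with $F$ measurable. No Lipschitz condition is needed. A solution is a function with $(u,u_t)\in C(\R;\dot H^1\times L^2)$ and $F(x,t,u)\in L^1_{\rm loc}(\R;L^2)$ that satisfies Duhamel's formula. Solutions defined only in $\Omega(R)$ are included, since $F$ may be multiplied by $\one_{\Omega(R)}$.

\subsection{Preliminary results}

\paragraph{A weaker norm for the source} Let $d\leq5$, so that $\alpha>2$, and let $Y(r)=L^\alpha L^{2\alpha}(\Omega(r))$. In dimension $3$, Theorem \ref{linear} and the $L^1L^2$ norm of $F$ would only give $S(r)\lesssim r^{-3/2}$. We use instead
\[
 \|f\|_*=\sup\left\{\iint|f||\psi|:\Box\psi=0,\ \|\psi\|_0\leq1\right\},\qquad\cN_r(u)=\big\|\one_{\Omega(r)}|u|^\alpha\big\|_*^{1/\alpha}.
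\]
The quantity $\cN_r$ is a supremum of weighted $L^\alpha$ norms, hence a seminorm, and $\cN_r(u)\leq\|u\|_{Y(r)}$. By Proposition \ref{global}(ii), scaling and Lemma \ref{reduction}, every $R$-weakly non-radiative free wave satisfies
\begin{equation}\label{Ndecay}
 \cN_r(u)\lesssim\min\{1,(R/r)^{\kappa}\}\|u\|_E,\qquad\kappa=\frac2{d+2}.
\end{equation}

\begin{lemma}\label{duhamel}
Let $f\in L^1L^2$, and let $w$ solve $\Box w=f$ with zero data at $t=0$. For Strichartz pairs with $p>2$,
\[
 \|\nabla_{t,x}w\|_{L^\infty L^2}+\|w\|_{L^pL^q}\lesssim\|f\|_* .
\]
\end{lemma}
\begin{proof}
Let $v(t)\in\dot H^1\times L^2$ be the data at time $0$ of the free wave whose data at time $t$ are $(w(t),w_t(t))$. The energy inner product of $v(t'')-v(t')$ with a free wave $\varphi$ is $\int_{t'}^{t''}\!\int f\,\partial_t\varphi$. Hence
\[
 \Big\|\sum_j\pm\big(v(t_{j+1})-v(t_j)\big)\Big\|\leq\|f\|_*
\]
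for all increasing finite sequences $(t_j)$ and all signs. This contains the energy bound, and so the case $p=\infty$. Averaging the square over the signs gives $\sum_j\|v(t_{j+1})-v(t_j)\|^2\leq\|f\|_*^2$.

We now use the embedding $V^2_{-,rc}\subset U^p$ for $2<p<\infty$ \cite[Corollary 2.6]{HHK}. It writes $v$, on each half-line, as $\sum c_kv_k$ with $\sum|c_k|\lesssim\|f\|_*$, where each $v_k$ is a step function whose values have $\ell^p$ norm one. The Strichartz estimate on each step finishes the proof.
\end{proof}

\paragraph{Dyadic decomposition} The next lemma holds for all $d\geq3$ and is proved in the Appendix. The waves $w_k$ carry the resonance of even dimensions, whose profile is $V=A(\omega)\sgn s$.

\begin{lemma}\label{decomp}
A finite-energy free wave is the sum, in the energy space, of a series $v_0+\sum_{k\geq1}(v_k+w_k)$ of free waves with the following properties. The waves $v_k,w_k$ are $2^{k+2}$-weakly non-radiative. The $V$-profile of $w_k$ is $A_k(\omega)\eta_k(s)\sgn s$, where $\sum|A_k|^2<\infty$, and $A_k=0$ if $d$ is odd. For $j\geq0$,
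\[
 \Big\|\sum_{k>j}v_k\Big\|_E^2+\sum_{k>j}\big(\|v_k\|_E^2+|A_{k+1}-A_k|^2\big)\lesssim S(2^j)^2 .
\]
\end{lemma}

If $S(r)\lesssim r^{-\beta}$ for some $\beta>0$, then $|A_k|\leq\sum_{i\geq k}|A_{i+1}-A_i|\lesssim2^{-\beta k}$. Therefore
\begin{equation}\label{series}
 u_L=\sum_{k\geq0}u^k,\qquad u^k\text{ is }2^{k+2}\text{-weakly non-radiative},\qquad\|u^k\|_E\lesssim2^{-\beta k}.
\end{equation}
A seminorm that decays like $(R/r)^{\beta'}$, as in Lemma \ref{reduction}, is then $O(r^{-\min\{\beta,\beta'\}})$ on $u_L$, provided that $\beta'\neq\beta$.

\begin{lemma}\label{resonant}
If $d=4$, then $\cN_0\big(\sum_{k>j}w_k\big)^3\lesssim\big(\sum_{k>j}|A_k|^6\big)^{1/2}$.
\end{lemma}
\begin{proof}
For integers $m\leq l$ let
\[
 E_{l,m}=\{2^l\leq|x|<2^{l+1},\ 2^m\leq|x|-|t|<2^{m+1}\}.
\]
Let $w$ have $V$-profile $A\eta_0\sgn s$ with $|A|=1$. Then $w$ is bounded, by \eqref{plane}. Proposition \ref{local}(iii), Lemma \ref{reduction} and the $L^2L^8$ Strichartz estimate give $\|w\|_{L^3L^6(|x|>\rho)}\lesssim\rho^{-1/12}$. Thus for some $\varepsilon>0$
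\[
 \|w\|_{L^3L^6(E_{l,m})}\lesssim\min\{2^{l-(l-m)/6},2^{-l/12}\}\leq2^{-\varepsilon(|l|+l-m)}.
\]
By scaling,
\[
 \Big\|\sum_{k>j}w_k\Big\|_{L^3L^6(E_{l,m})}\lesssim2^{-\varepsilon(l-m)}c_l,\qquad c_l=\sum_{k>j}2^{-\varepsilon|l-k|}|A_k| .
\]
Let $\psi=\partial_t\varphi$ with $\|\varphi\|_E\leq1$, and let $e_i^2$ be the energy of $\varphi$ at $t=0$ in $2^i\leq|x|\leq2^{i+1}$. The local energy inequality gives $\|\psi\|_{L^\infty L^2(E_{l,m})}\leq\sum_{i=m}^{l+1}e_i$. By Young's inequality for sequences,
\[
 \iint_{\Omega(0)}\Big|\sum_{k>j}w_k\Big|^3|\psi|\lesssim\sum_lc_l^3\sum_{i\leq l+1}2^{-3\varepsilon(l-i)}e_i\lesssim\Big(\sum_lc_l^6\Big)^{1/2}\lesssim\Big(\sum_{k>j}|A_k|^6\Big)^{1/2}.\qedhere
\]
\end{proof}

\subsection{Statement and Proof}

\begin{theorem}\label{main}
Let $d\in\{3,4,5\}$ and let $u$ be an $R$-weakly non-radiative solution of \eqref{NLW}. The following estimates hold for all large $r$, with constants depending on $u$.
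\begin{itemize}
\item[(a)] $\displaystyle S(r)+\sup_{t\in\R}\|\nabla_{t,x}(u-u_L)(t)\|_{L^2(|x|>r+|t|)}\lesssim r^{-2/(d-2)}$.
\item[(b)] The integral $\int_{|x|>r}|\partial_ru_0|^2dx$ is $O(r^{-1})$ if $d=3,5$, and $O(r^{-2}\log^3r)$ if $d=4$.
\item[(c)] $\|u\|_{L^pL^q(\Omega(r))}\lesssim r^{-\frac12+\frac1{\min\{p,q\}}}$ for every Strichartz pair.
\item[(d)] If $d=3$ and $F=\pm u^5$ in $\Omega(R)$, then $S(r)\lesssim r^{-5/2}$.
\end{itemize}
\end{theorem}

None of these powers of $r$ can be improved. For (a) see Theorem \ref{examples}. For (b) take $F=0$, $u_1=0$ and, outside a ball, $u_0=|x|^{-1}$, $|x|^{-2}$, $x_1|x|^{-3}$ in dimensions $3,4,5$. These data are weakly non-radiative by \cite{LSWW}. We do not know whether a logarithm is needed when $d=4$. For (c) use Theorem \ref{linear} and the uniform boundedness principle. For (d), the stationary solution $(1+|x|^2/3)^{-1/2}$ of the focusing equation has data with $|G_\pm(s)|=c(1+s^2/3)^{-3/2}$, so $S(r)\simeq r^{-5/2}$.

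\paragraph{Proof} Step one bounds $S(r)$ by $\cN_r(u_L)^\alpha$. Step two obtains some power decay. Step three improves it and proves (a), (b) and (c). Step four proves (d).

\paragraph{Step one} Let $w^r$ solve $\Box w^r=\one_{\Omega(r)}F(x,t,u)$ with zero data. By finite speed of propagation, $u=u_L+w^r$ in $\Omega(r)$. We have $u\in L^\alpha_{\rm loc}L^{2\alpha}$, and $\|u_L\|_{Y(r)}\to0$ as $r\to\infty$. The Strichartz estimates and a continuity argument in time therefore give $\|u\|_{Y(r)}\leq2\|u_L\|_{Y(r)}$ for large $r$. In particular $\cN_r(u)$ is small. By Lemma \ref{duhamel},
\[
 \cN_r(u)\leq\cN_r(u_L)+\|w^r\|_{Y(r)}\leq\cN_r(u_L)+C\cN_r(u)^\alpha ,
\]
so $\cN_r(u)\leq2\cN_r(u_L)$. The exterior energy of $u$ tends to zero as $t\to\pm\infty$. Hence, for Strichartz pairs with $p>2$,
\begin{equation}\label{key}
 S(r)\lesssim\|\nabla_{t,x}w^r\|_{L^\infty L^2}+\|w^r\|_{L^pL^q}\lesssim\cN_r(u_L)^\alpha .
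\end{equation}

\paragraph{Step two} Apply Lemma \ref{decomp} to $u_L$, and put $S_j=S(2^j)$ and $T_j=(\sum_{k>j}|A_k|^2)^{1/2}$. Both sequences tend to zero. For $k>j\geq1$, telescoping gives
\[
 |A_k|^2\leq\sum_{i\geq k}(|A_i|+|A_{i+1}|)|A_{i+1}-A_i|\lesssim T_jS_j,\qquad|A_k|\lesssim\sum_{i\geq k-1}S_i\lesssim k^{-2}\sup_{i\geq j}i^3S_i .
\]
The first bound yields $(\sum_{k>j}|A_k|^6)^{1/2}\lesssim T_j^2S_j$. The second yields $T_j\lesssim\sup_{i\geq j}i^3S_i$.

We split $u_L$ into the terms with $k\leq j$, the sum $\sum_{k>j}v_k$ and the sum $\sum_{k>j}w_k$. The first part is $2^{j+2}$-weakly non-radiative, with energy bounded independently of $j$. We estimate the three parts by \eqref{Ndecay}, the Strichartz estimate and Lemma \ref{resonant} respectively. Then \eqref{key} gives, for large $i$ and $j=\lfloor i/2\rfloor$,
\[
 S_i\lesssim2^{-\alpha\kappa i/2}+S_j^\alpha+T_j^2S_j .
\]
By Lemma \ref{recursion} in the Appendix, $S(r)\lesssim r^{-\beta}$ for some $\beta>0$.

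\paragraph{Step three} If $S(r)\lesssim r^{-\beta}$ and $\beta\neq\kappa$, then \eqref{Ndecay}, \eqref{series} and \eqref{key} give
\[
 \cN_r(u_L)\lesssim r^{-\min\{\beta,\kappa\}},\qquad S(r)\lesssim r^{-\alpha\min\{\beta,\kappa\}}.
\]
We iterate, decreasing $\beta$ slightly if it equals $\kappa$. After finitely many steps we reach $\cN_r(u_L)\lesssim r^{-\kappa}$. Since $\alpha\kappa=2/(d-2)$, part (a) follows from \eqref{key}.

Now \eqref{series} holds with $\beta=2/(d-2)>1/2$. For $p>2$, part (c) follows from Theorem \ref{linear} and \eqref{key}. For $p=2$ it is the Strichartz estimate.

For (b), first let $v$ be a $1$-weakly non-radiative free wave with $\|v\|_E=1$. The Hilbert transform commutes with dilations, so \eqref{Gamma} holds with $b_\lambda$ computed from the compactly supported profile $V$. We have $b_\lambda^2\lesssim\lambda$ for $\lambda\leq1$, and $\sum_{\lambda\geq1}\lambda^{2a}b_\lambda^2\lesssim1$. At $t=0$ we have $\Gamma=|x|\partial_r$. By orthogonality, for $r\geq2$,
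\[
 \int_{|x|>r}|\partial_rv(x,0)|^2dx\lesssim\sum_{\lambda\leq1/r}\lambda^{2a}b_\lambda^2+\frac1{r^2}\sum_{\lambda>1/r}\lambda^{2a-2}(1+\lambda)^2b_\lambda^2\lesssim
 \begin{cases}r^{-1},&d\text{ odd};\\ r^{-2}\log r,&d\text{ even}.\end{cases}
\]
The odd case was already in \cite{LSWW}. We rescale this estimate and sum over \eqref{series}. For $d=3,5$ we get $\|\partial_ru_0\|_{L^2(|x|>r)}\lesssim r^{-1/2}$. For $d=4$ we have $\beta=1$. Each of the $O(\log r)$ terms with $2^{k+3}\leq r$ then contributes $O(r^{-1}\log^{1/2}r)$, and the remaining terms contribute $O(r^{-1})$ in total.

\paragraph{Step four} Let $d=3$ and $F=\pm u^5$. Now $h=W=V$, and the profile $h$ of $u_L$ satisfies $\|h\|_{L^2(|s|>r)}\simeq S(r)\lesssim r^{-2}$. By time reversal it suffices to bound $\|h\|_{L^2(s>4r)}$, which we may assume to be non-zero.

Let $H$ be $\one_{s>4r}h$ normalized in $L^2$. Let $\Psi$ be the free wave with profile $H$, and let $\psi=\partial_t\Psi$. Then $\Psi=0$ for $|x|+t<4r$, so the energy inner product of $u$ and $\Psi$ tends to zero as $t\to-\infty$. Integrating its derivative in $t$, we get
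\[
 \|h\|_{L^2(s>4r)}\simeq\left|\iint_{t<0}u^5\psi\right|\leq\left|\iint_{t<0}u_L^5\psi\right|+C\cN_r(w^r)\cN_r(u_L)^4 .
\]
The last term is $O(r^{-2-8/5})$. Define $g=0$ for $s\leq0$ and
\[
 g(s)=\frac{H(s)}s-2s\int_s^\infty\frac{H(y)}{y^3}\,dy,\qquad s>0 .
\]
Then $sg'-g=H'$, and $\|g\|_{L^2}\lesssim1/r$ by Hardy's inequality. The free wave $\varphi$ with profile $g$ therefore satisfies
\[
 (\Gamma-1)\varphi=\psi,\qquad\|\varphi\|_E\lesssim1/r,\qquad\varphi=0\ \text{ for }|x|<-t .
\]
The free wave $\psi_1=(\Gamma+1)u_L$ has profile $(sh)'$, so $\|\psi_1\|_0\simeq\|sh\|_{L^2}<\infty$.

Let $\zeta=1-\chi((|x|+t)/r)$ in $\Omega(0)\cap\{t<0\}$, and $\zeta=0$ elsewhere. Since $\Gamma$ is tangent to $t=0$, both $\zeta$ and $\Gamma\zeta$ are bounded functions that vanish outside $\Omega(r)$. The adjoint of $\Gamma-1$ is $-(\Gamma+5)$, so
\begin{equation}\label{parts}
 \iint_{t<0}u_L^5\psi=\iint\zeta u_L^5(\Gamma-1)\varphi=-\iint(\Gamma\zeta)u_L^5\varphi-5\iint\zeta u_L^4\psi_1\varphi .
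\end{equation}
To justify this, insert the cut-off $\chi(|X|/M)$ and let $M\to\infty$. The additional term tends to zero because the integral \eqref{last} below is finite.

By Proposition \ref{global}(iii) and \eqref{series}, the last term of \eqref{parts} is $O(r^{-8/5-1})$. For the other term we claim that every $\rho$-weakly non-radiative free wave $v$ satisfies
\[
 \iint_{\Omega(r),\,t<0}|v|^5|\varphi|\lesssim\rho^{5/2}r^{-3/2}\|v\|_E^5\|\varphi\|_E .
\]
For $\rho\leq r$ this is Proposition \ref{global}(iii) after scaling. For $\rho>r$ the integral is even $O(\rho\|v\|_E^5\|\varphi\|_E)$. Indeed, that proposition handles $\Omega(\rho)$. On the rest of the region we use the $L^5L^{10}$ norm of $v$ and
\[
 \|\varphi(t)\|_{L^2(|t|<|x|<|t|+\rho)}\lesssim\rho\|\varphi\|_E,\qquad t<0 .
\]
This is Poincar\'e's inequality for $|x|\varphi$, which vanishes on the inner sphere. The claim is proved. Summing over \eqref{series} with $\beta=2$, we obtain
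\begin{equation}\label{last}
 \iint_{\Omega(r),\,t<0}|u_L|^5|\varphi|\lesssim r^{-3/2}\|\varphi\|_E\lesssim r^{-5/2}.
\end{equation}
This proves (d). \qed

\section{Optimality and higher dimensions}

\begin{theorem}\label{examples}
Let $\epsilon(r)>0$ tend to zero as $r\to\infty$. In each case below there are a bounded function $b(x,t)$ and a weakly non-radiative solution of $\Box u=b(x,t)|u|^{\alpha-1}u$ with the stated property.
\begin{itemize}
\item[(a)] If $d=3,4,5$: $\limsup_{r\to\infty}r^{2/(d-2)}S(r)/\epsilon(r)=\infty$.
\item[(b)] If $d=6$: the solution is radial, $S(r)$ is not $O(r^{-\beta})$ for any $\beta>0$, and for large $r$
\[
 \int_{|x|>r}|\partial_ru_0|^2dx\simeq\frac1{\log r},\qquad\int_{|x|>r}|u_0|^3dx\simeq\frac1{\log^2r}.
\]
\item[(c)] If $d\geq7$: $\limsup_{r\to\infty}S(r)/\epsilon(r)=\infty$.
\end{itemize}
\end{theorem}

These non-linear terms also satisfy the $d$-dimensional version of the Lipschitz condition of \cite{LSWW}.

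\subsection{Dimension six}

We excite the resonance $r^{-2}(2z^2-1)$, where $r=|x|$ and $z=t/r$. It was shown in \cite{CDKM} that radial non-radiative solutions of $\Box u=|u|u$ and of $\Box u=u^2$ cannot do so. A direct calculation gives
\[
 \Box\big(r^{-2-\mu}f(z)\big)=r^{-4-\mu}\mathcal L_\mu f,\qquad\mathcal L_\mu f=(1-z^2)f''-(1+2\mu)zf'+(4-\mu^2)f .
\]
The hypergeometric function $f_\mu(z)={}_2F_1(\mu-2,\mu+2;\mu+\frac12;\frac{1-z}2)$ solves $\mathcal L_\mu f=0$, and so does $f_\mu(-z)$. It is smooth in $(\mu,z)\in[0,1]\times(-1,1]$, and $f_0=2z^2-1$. Take a smooth $\zeta$ with $\zeta=0$ for $z\leq-1/2$ and $\zeta=1$ for $z\geq1/2$. Define
\[
 g_\mu(z)=\zeta(z)f_\mu(z)+(1-\zeta(z))f_\mu(-z),\qquad U=\int_0^1r^{-2-\mu}g_\mu(z)\,d\mu .
\]
Then $g_\mu$ is smooth on $[0,1]\times[-1,1]$, and $g_0=2z^2-1$. Moreover $\mathcal L_\mu g_\mu$ is $O(\mu)$ and is supported in $|z|\leq1/2$. For large $R$ we thus have in $\Omega(R)$
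\[
 U=\frac{2z^2-1}{r^2\log r}+O\Big(\frac1{r^2\log^2r}\Big),\qquad|\nabla_{t,x}U|\lesssim\frac1{r^3\log r},\qquad|\Box U|\lesssim\frac{\one_{|z|\leq1/2}}{r^4\log^2r}.
\]
Since $|2z^2-1|\geq1/2$ for $|z|\leq1/2$, we can write $\one_{\Omega(R)}\Box U=b|U|U$ with $b$ bounded and zero outside $\Omega(R)$. This source lies in $L^1L^2$.

Extend the data of $U$ radially and smoothly into $|x|\leq R$, and solve the linear equation with this source. The solution $u$ equals $U$ in $\Omega(R)$, so $\Box u=b|u|u$. Its energy in $|x|>R+|t|$ is $O(1/\log(R+|t|))$, so it is $R$-weakly non-radiative. At $t=0$ we have $|u_0|\simeq r^{-2}/\log r$ and $|\partial_ru_0|\simeq r^{-3}/\log r$, which give the two integrals in (b). If $S(r)$ decayed like a power, then so would $\|u_0\|_{L^3(|x|>r)}$, by \eqref{series} and Theorem \ref{linear}. This proves (b).

\subsection{The other dimensions}

Here the non-linear term creates a high-frequency beam on $N$ tubes placed along one light ray. The tubes add in $\ell^2$, while their contributions to the beam add in $\ell^1$. Fix $\theta\in\Sp$, and let $\delta$ be the constant used for \eqref{tube}. Let $\Sigma(r)$ be the $\delta/10$-neighbourhood of the segment $\{(\ell\theta,0):0\leq\ell\leq r\}$.

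\begin{lemma}\label{block}
Let $r\geq16$, $c,M>0$, $N\in\mathbb N$ and $0<A\leq c^\alpha N^{1-\alpha/2}r^{-2/(d-2)}$. There are a bounded free wave $U$, a smooth function $f$ supported within distance $\delta/10$ of $X_0=(r\theta,0)$, and a solution $w$ of $\Box w=f$, such that $U$ and $w$ are $1$-weakly non-radiative and
\begin{itemize}
\item[(i)] $\|U\|_E\leq c$ and $|U|\leq c$ on $\Sigma(r/2)$, while $|U|\geq M$ and $|f|\lesssim|U|^\alpha$ on $\supp f$;
\item[(ii)] $|w|\leq c$ everywhere, and $\|f\|_{L^1L^2}+\|w_L\|_E\lesssim A$;
\item[(iii)] $S_w(r/2)\gtrsim A$ and $S_w(2r)=0$.
\end{itemize}
The implicit constants depend only on $d$.
\end{lemma}
\begin{proof}
Take $U_0,B,\mathcal T$ as in \eqref{tube} with $z=0$, and let $\mathbf n=(-\theta,1)$. Choose $\zeta\in C_c^\infty(\mathcal T)$ with $0\leq\zeta\leq1$ and $\zeta=1$ on the tube of radius $\delta/2$. With $m=cN^{-1/2}r^{-1/2}$, put
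\[
 U_1(X)=\frac{c}{2\sqrt N}\sum_{j=1}^NU_0(X+jK\mathbf n),\qquad f_1(X)=m^\alpha\sum_{j=1}^N\zeta(X+jK\mathbf n).
\]
On $B$ we have $\mathbf n\cdot\tw\geq1/2$. As $K\to\infty$, the terms of $U_1$ therefore become orthogonal, and each tends to zero on the tubes of the others. For large $K$ we get $\|U_1\|_E\leq c$, and $U_1\gtrsim m$ on $\supp f_1\subset\{t<0\}$. Also
\begin{equation}\label{coherent}
 \|f_1\|_{L^1L^2}\simeq\left\|\int f_1(x-t\theta,t)\,dt\right\|_{L^2_x}\simeq Nm^\alpha r^{1/2}=c^\alpha N^{1-\alpha/2}r^{-2/(d-2)}.
\end{equation}
We multiply $f_1$ by a constant in $(0,1]$, so that the right side is replaced by $A$. Next we rescale:
\[
 U(X)=\lambda^{\frac{d-2}2}U_1(\lambda(X-X_0)),\qquad f_2(X)=\lambda^{\frac{d+2}2}f_1(\lambda(X-X_0)).
\]
This preserves the energy, the norms in \eqref{coherent} and the inequality $|f_1|\lesssim|U_1|^\alpha$. The $V$-profile of $U$ is supported where $|s-r\theta\cdot\omega|=O(1/\lambda)$ and $\omega\in B$, hence in $|s|\leq1$ for large $\lambda$. For $X\in\Sigma(r/2)$ and $\omega\in B$ we have $(X-X_0)\cdot\tw\leq-\delta/10$. The decay of $h_0$ then gives $U(X)=O(1/\lambda)$. So for large $\lambda$, part (i) holds for
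\[
 f=f_2\cos\big(\mu(x\cdot\theta+t)\big),
\]
whatever the value of $\mu$. We fix $\lambda$ and let $\mu\to\infty$.

Let $w^\sharp$ be the solution of $\Box w^\sharp=f$ that vanishes for large negative $t$. Then
\[
 \|w^\sharp\|_{L^\infty}\lesssim\iint|\xi|^{-1}|\hat f(\xi,t)|\,d\xi\,dt\to0 .
\]
For $t\geq0$ it is a free wave, with energy norm $\|\int e^{-it|D|}f(t)dt\|_{L^2}$. Write the cosine as a sum of two exponentials. Their contributions concentrate at the frequencies $\pm\mu\theta$, so they are asymptotically orthogonal. Since $|\xi+\mu\theta|-\mu\to\xi\cdot\theta$, the contribution at $+\mu\theta$ is $\frac12e^{i\mu x\cdot\theta}\int f_2(x-t\theta,t)dt+o(1)$ in $L^2$. Hence $\|w^\sharp_L\|_E\simeq A$ for large $\mu$.

By \eqref{plane}, the $V$-profile of $w_L^\sharp$ is a constant multiple of
\[
 \partial_s^{\lfloor(d-1)/2\rfloor}\int f_2(x,s-x\cdot\omega)\cos\big(\mu(x\cdot(\theta-\omega)+s)\big)\,dx .
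\]
It is supported in $|s-r\theta\cdot\omega|\leq2$. On the part $s\leq3r/4$ of this support we have $|\theta-\omega|\geq1/2$. Integration by parts in $x$ shows that $V$ and all its derivatives tend to zero there.

Let $V^\flat$ be $V$ times a smooth cut-off equal to $1$ for $s\leq0$ and to $0$ for $s\geq1$. The corresponding free wave $w^\flat$ tends to zero both uniformly and in energy. Put $w=w^\sharp-w^\flat$, so that (ii) holds for large $\mu$. For large negative $t$ we have $w=-w^\flat$. For $t\geq0$ the profile of $w$ is $V-V^\flat$, which is supported in $[0,2r]$. By Lemma \ref{profile}, $w$ is $1$-weakly non-radiative and $S_w(2r)=0$. Finally, $V-V^\flat$ is supported in $[2r/3,2r]$ up to an error $o(1)$ in $\dot H^a$. Functions with this support satisfy $[\,\cdot\,]_\R\lesssim[\,\cdot\,]_{(r/2,\infty)}$, so \eqref{tails} gives $S_w(r/2)\gtrsim A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{examples} (a) and (c)]
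Let $\beta=2/(d-2)$ in case (a) and $\beta=0$ in case (c). Let $\Lambda\geq2^\alpha$ be a large constant. Choose $r_1\geq16$ and $r_{k+1}\geq4r_k$ with $\epsilon(r_k/2)\leq\Lambda^{-k}/k$. We construct $U_k,f_k,w_k$ successively by Lemma \ref{block}, with
\[
 r=r_k,\qquad c=2^{-k},\qquad A=\Lambda^{-k}r_k^{-\beta},\qquad M=4+2\sum_{j<k}\|U_j\|_{L^\infty}.
\]
In case (a) we take $N=1$. In case (c) we have $\alpha<2$, so this value of $A$ is allowed if $N$ is large.

The series $u=\sum_{k\geq1}(U_k+w_k)$ converges in energy, uniformly in $t$. Thus $u$ is $1$-weakly non-radiative, and $\Box u=\sum f_k\in L^1L^2$. The supports of the $f_k$ are disjoint, and $\supp f_k\subset\Sigma(r_j/2)$ for $j>k$. On $\supp f_k$ we therefore have
\[
 |u-U_k|\leq2+\sum_{j<k}\|U_j\|_{L^\infty}\leq|U_k|/2 .
\]
Hence $|\Box u|\lesssim|u|^\alpha$ everywhere, which defines $b$. The waves $U_j$, and the $w_j$ with $j<k$, do not contribute to $S(r_k/2)$. If $\Lambda$ is large, we conclude that
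\[
 S(r_k/2)\geq S_{w_k}(r_k/2)-C\sum_{j>k}\Lambda^{-j}r_j^{-\beta}\gtrsim\Lambda^{-k}r_k^{-\beta}\geq k\,\epsilon(r_k/2)\,r_k^{-\beta}.\qedhere
\]
\end{proof}

\section{Appendix}

\paragraph{Proof of Lemma \ref{decomp}} For odd $d$ we give $v_0$ and $v_k$ the profiles $\chi_1V$ and $\eta_kV$, and use \eqref{tails}.

Let $d$ be even. Put $I_k=[2^{k-1},2^{k+3}]$ and $e_k=[V]_{I_k}+[V]_{-I_k}$. By \eqref{tails}, $\sum_{k>j}e_k^2\lesssim S(2^j)^2$. Write the mean value of $V$ over $\pm I_k$ as $B_k\pm A_k$. Cauchy-Schwarz gives
\[
 2^{-k}\int_{\pm I_k}|V-B_k\mp A_k|^2ds\lesssim e_k^2,\qquad|A_{k+1}-A_k|+|B_{k+1}-B_k|\lesssim e_k+e_{k+1},
\]
and
\[
 \sum_k|A_k|^2\lesssim\sum_k\int_{I_k}\int_{-I_k}\frac{|V(s)-V(s')|^2}{|s-s'|^2}\,ds'\,ds\lesssim[V]_\R^2 .
\]
Let $v_0$ have profile $\chi_1(V-B_1)$. For $k\geq1$ let $v_k$ have profile
\[
 V_k=\eta_k(V-B_k-A_k\sgn s)-(B_{k+1}-B_k)\chi_{k+1}.
\]
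Then $\|V_k\|_{\dot H^{1/2}}\lesssim e_k+e_{k+1}$. Each $V_k$ is supported in $|s|\leq2^{k+2}$ and is constant on $|s|\leq2^k$. Poincar\'e's inequality gives $\|V_k\|_{L^1}\lesssim2^k\|V_k\|_{\dot H^{1/2}}$. For $l\geq k+3$ and $s\in\supp V_k$ it also gives
\[
 \big||D_s|V_l(s)\big|\lesssim\int_{|y|>2^l}\frac{|V_l(0)-V_l(y)|}{y^2}\,dy\lesssim2^{-l}\|V_l\|_{\dot H^{1/2}} .
\]
Hence
\[
 |\langle V_k,V_l\rangle_{\dot H^{1/2}}|\lesssim2^{-|k-l|}\|V_k\|_{\dot H^{1/2}}\|V_l\|_{\dot H^{1/2}} .
\]
The same holds for the profiles of the $w_k$. So both series converge in $\dot H^{1/2}$, and the stated estimate follows. The partial sum up to $k=K$ has profile $\chi_{K+1}(V-B_{K+1})$. Its derivative equals $V'$ on $|s|<2^{K+1}$, so the limit is $V$ modulo constants. \qed

\paragraph{Decay by recursion} The following variant of the recursion lemma of \cite{LSWW} allows for the resonant term.

\begin{lemma}\label{recursion}
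Let $\alpha>2$ and $c>0$. Let $S_j,T_j\geq0$ tend to zero, with $T_j\lesssim M_j:=\sup_{i\geq j}i^3S_i\in[0,\infty]$. Assume that
\[
 S_i\lesssim2^{-ci}+S_j^\alpha+T_j^2S_j,\qquad j=\lfloor i/2\rfloor,
\]
for all large $i$. Then $S_j\lesssim2^{-\beta j}$ for some $\beta>0$.
\end{lemma}
\begin{proof}
The sequence $y_i=i^3S_i$ satisfies $y_i\leq o(1)(1+y_{\lfloor i/2\rfloor})$. It is therefore bounded, and then tends to zero. So $M_j\to0$. Taking the supremum over $i\geq2j$ in the recursion gives $M_{2j}\lesssim j^32^{-2cj}+M_j^\alpha+M_j^3$. Hence $M_{2j}\leq2^{-cj}+M_j^2$ for large $j$.

The decreasing sequence $m_j=2(M_j+2^{-cj/2})$ then satisfies $m_{2j}\leq m_j^2$. Starting from a large $j_0$ with $m_{j_0}\leq1/2$, we get $m_{2^kj_0}\leq2^{-2^k}$. Monotonicity extends this exponential decay to all $j$.
\end{proof}

\end{document}
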